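# Axiomatising the Probabilistic Spectrum Below Weak Bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and van Glabbeek axiomatised convex infinitary weak bisimilarity on finite-state probabilistic processes, and expected the other points of the linear time – branching time spectrum to follow. We determine which of the standard semantics coarser than weak bisimilarity do. Similarity, ready similarity, every nested similarity and coupled similarity are each completely axiomatised by one additional law, for open expressions and with unguarded recursion. Contrasimilarity, the future semantics and the decorated trace semantics have no effective complete axiomatisation at all.

## 1 Introduction

The linear time – branching time spectrum [12] orders process equivalences by the observations they admit. On finite transition systems its standard members are decidable, and several have complete proof systems in the style of Milner [17, 18]. For processes that combine nondeterminism with probability, Fischer and van Glabbeek [10] gave such a system for weak bisimilarity, based on convex infinitary weak transitions. They concluded with the expectation that their approach extends to the rest of the spectrum.

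We settle this for the standard semantics coarser than weak bisimilarity.

| Semantics | Complete axiomatisation |
|---|---|
| similarity | the axioms of [10] and $\tau.E=E$ |
| coupled similarity | the axioms of [10] and $\tau.(\tau.E+F)=\tau.E+F$ |
| ready similarity | the axioms of [10] and one conditional law |
| $n$-nested similarity | the axioms of [10] and one rule that refers to level $n-1$ |
| contrasimilarity | none |
| impossible futures, possible futures, nested traces | none |
| traces, failures, readiness, failure traces, ready traces | none |

Here "none" means that the valid closed equations with rational probabilities are not recursively enumerable. The boundary runs inside the branching time part of the spectrum, between the neighbours coupled similarity and contrasimilarity.

Milner's method builds one equation system that both given processes satisfy. This fails for simulations, because the two directions match transitions differently. We instead build two systems from one simulation and show that their solutions coincide. Coupled similarity needs a further argument, since its axiom only absorbs states that can move silently to a single state. The remaining states are merged one at a time.

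For recursion-free, nonprobabilistic processes, the laws we add are known: see [1] for weak simulations, [12, 21] for coupled simulation and [8] for conditional absorption. Frendrup and Jensen [11] axiomatised strong simulation with recursion. In the probabilistic setting, weak simulation is due to Segala and Lynch [24]. Axioms have been given for trace distribution precongruence [20] and for testing of recursion-free processes [7]; those preorders rest on simulations that relate states to distributions, and differ from ours. Our negative results extend the undecidability of trace refinement, which Fijalkow, Kiefer and Shirmohammadi [9] also obtained from probabilistic finite automata. Giving every state a silent step to inaction is a device we take from complexity results on coupled similarity and contrasimilarity [4, 5].

Section 2 fixes the definitions and Section 3 the axioms. Sections 4 and 5 prove soundness and completeness. Section 6 contains the negative results, and Section 7 concludes.

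## 2 Definitions

### 2.1 Probability theory

Distributions are ranged over by $\mu,\nu,\rho$, and $\delta_s$ is the Dirac distribution at $s$. A relation $\mathcal R$ is lifted to distributions as usual: $\mu\mathrel{\mathcal R}\nu$ if some distribution on $\mathcal R$, called a *coupling*, has marginals $\mu$ and $\nu$. Lifting commutes with composition. On a finite set, a lifted relation is convex and closed.

### 2.2 Process algebra

We use the calculus of [10], over a countably infinite set of actions $\alpha$ that includes $\tau$:

$$E::=0\mid X\mid \alpha.P\mid \mathrm{rec}\,X.E\mid E+E,\qquad P::=\partial E\mid P\oplus_p P\quad(0<p<1).$$

Each $P$ denotes a distribution $\mu$ over expressions. We write $\alpha.\mu$ for $\alpha.P$ and $\alpha.E$ for $\alpha.\partial E$. Bound variables may be renamed. When $X$ is understood, $K[G]$ is $K$ with $G$ substituted for $X$.

A prefix has the transition $\alpha.\mu\xrightarrow{\alpha}\mu$. A sum has the transitions of its summands, and $\mathrm{rec}\,X.E$ has those of $E[\mathrm{rec}\,X.E]$. To treat open expressions directly, we also give a variable the transition $X\xrightarrow{X}\delta_0$, called an *exit*. Labels $\ell$ are thus actions or variables, and every label except $\tau$ is *visible*.

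Each expression reaches finitely many expressions and transitions. The following facts are standard [17].

- **(S1)** The transitions of $K[G]$ are $K[G]\xrightarrow{\ell}\mu[G]$ for $K\xrightarrow{\ell}\mu$ with $\ell\ne X$, together with all transitions of $G$ if $K$ has the exit $X$.
- **(S2)** The transitions of $H=\mathrm{rec}\,X.E$ are $H\xrightarrow{\ell}\mu[H]$ for $E\xrightarrow{\ell}\mu$ with $\ell\ne X$.

We write $I(s)$ for the set of visible labels enabled in some state that $s$ reaches with positive probability by zero or more $\tau$-transitions.

### 2.3 Weak transitions

A *scheduler* repeatedly picks a transition of the current state or stops. It may use the history and private randomness.

For a word $\sigma$ of visible labels, $\mu\stackrel{\sigma}{\Rightarrow}\nu$ means that some scheduler started in $\mu$ almost surely stops, having performed exactly the visible labels $\sigma$, and that $\nu$ is the distribution of its final state. For the empty word we write $\Rightarrow$, and we write $\stackrel{\tau}{\Rightarrow}$ if moreover at least one transition is taken almost surely. We abbreviate $\delta_s$ to $s$ on the left. The word $\hat\ell$ is empty for $\ell=\tau$ and is $\ell$ otherwise.

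These are the convergent weak transitions of [10]. Indeed, a scheduler yields a derivation by recording the mass that moves and the mass that stops at each step, and a derivation describes a scheduler.

A relation $\mathcal R$ is a *simulation* if $s\mathrel{\mathcal R}t$ and $s\xrightarrow{\ell}\mu$ imply $t\stackrel{\hat\ell}{\Rightarrow}\nu$ for some $\nu$ with $\mu\mathrel{\mathcal R}\nu$.

**Lemma 1.** If $\mathcal R$ is a simulation, $\mu\mathrel{\mathcal R}\nu$ and $\mu\stackrel{\sigma}{\Rightarrow}\mu'$, then $\nu\stackrel{\sigma}{\Rightarrow}\nu'$ for some $\nu'$ with $\mu'\mathrel{\mathcal R}\nu'$.

*Proof.* The new scheduler keeps a private copy of a run of the given one, with the two current states related by $\mathcal R$. When the copy picks a transition, the new scheduler executes the matching weak transition. It then draws the next state of the copy from the coupling, conditioned on the state it has reached. The copy has the law of the given run, so it stops almost surely, with distribution $\mu'$. ∎

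### 2.4 Simulation semantics

**Definition 2.** Every simulation is a *$1$-simulation*. A simulation $\mathcal R$ is

- an *$(n+1)$-simulation* (nested) if $\mathcal R\subseteq{\approx_n}$;
- an *$\mathsf r$-simulation* (ready) if $s\mathrel{\mathcal R}t$ implies $I(s)=I(t)$;
- a *$\mathsf c$-simulation* (coupled) if $s\mathrel{\mathcal R}t$ implies $t\Rightarrow\nu$ for some $\nu$ with $\nu\mathrel{\mathcal R}\delta_s$;
- a *$\mathsf b$-simulation* (weak bisimulation) if $\mathcal R^{-1}$ is also a simulation.

For each of these kinds $x$, let $\preceq_x$ be the largest $x$-simulation, and let ${\approx_x}={\preceq_x}\cap{\succeq_x}$. Put $E\simeq_x F$ if $E+U\approx_x F+U$ for every expression $U$.

We call the extra clause for $\mathsf c$ the *return clause*. By Corollary 5 below, $\simeq_x$ is the coarsest congruence contained in $\approx_x$.

**Lemma 3.**

1. Each $\preceq_x$ is a preorder.
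2. $s\preceq_1t$ implies $I(s)\subseteq I(t)$.
3. ${\approx_{\mathsf b}}\subseteq{\approx_x}\subseteq{\approx_1}$ and ${\preceq_{n+1}}\subseteq{\preceq_n}$.
4. If ${\preceq_x}\cup\{(s,t),(t,s)\}$ is a simulation, then $s\approx_xt$.
5. Suppose every $E\xrightarrow{\ell}\mu$ is matched by some $F\stackrel{\ell}{\Rightarrow}\nu$ with $\mu\preceq_x\nu$, and likewise with $E$ and $F$ exchanged. Then $E\simeq_xF$.

*Proof.* (1) Simulations compose by Lemma 1, and only the return clause needs a check. Let $s\preceq_{\mathsf c}t\preceq_{\mathsf c}u$ and $t\Rightarrow\mu\preceq_{\mathsf c}\delta_s$. Then $u\Rightarrow\mu'\succeq_{\mathsf c}\mu$. By the return clause, every state of $\mu'$ moves silently to states that lie below a state of $\mu$.

(2) Every state silently reachable from $s$ is simulated by one silently reachable from $t$.

(3) This follows from (2) and induction on $n$.

(4) The two new pairs meet the side condition: by stopping at once for $\mathsf c$, by (2) for $\mathsf r$, by induction for $n+1$, and by symmetry for $\mathsf b$.

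(5) Apply (4) to $E+U$ and $F+U$. ∎

### 2.5 Guardedness

The variable $X$ is *guarded* in $E$ if there is no $E\Rightarrow\pi$ such that every state of $\pi$ has the exit $X$. Appendix A of [10] shows that this agrees with the syntactic notion used there. It also proves:

**(G)** If $X$ is guarded in $E$, there is $p>0$ such that every $E\Rightarrow\pi$ puts mass at least $p$ on states without the exit $X$.

## 3 Axiomatisation

We write $E\le F$ for $E+F=F$. The axioms of [10] are the following.

| | |
|---|---|
| N1–N4 | $+$ is commutative, associative and idempotent, with unit $0$ |
| P1 | $P\oplus_pQ=Q\oplus_{1-p}P$ |
| P2 | $P\oplus_p(Q\oplus_{q/(1-p)}R)=(P\oplus_{p/(p+q)}Q)\oplus_{p+q}R$ |
| P3 | $P\oplus_pP=P$ |
| T1 | $\alpha.(\partial(\tau.E)\oplus_pP)=\alpha.(\partial E\oplus_pP)$ |
| T2 | $F\le\tau.\bigoplus_ip_i(E_i+F)$ |
| T3 | $\alpha.\bigoplus_ip_iP_i\le\tau.\bigoplus_ip_i(E_i+\alpha.P_i)$ |
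| T4 | $\alpha.\bigoplus_ip_iP_i\le\alpha.\bigoplus_ip_i(E_i+\tau.P_i)$ |
| C | $\alpha.(P\oplus_pQ)\le\alpha.P+\alpha.Q$ |
| R1 | $\mathrm{rec}\,X.E=E[\mathrm{rec}\,X.E]$ |
| R2 | if $G=E[G]$ and $X$ is guarded in $E$, then $G=\mathrm{rec}\,X.E$ |
| R3 | $\mathrm{rec}\,X.(\tau.(\partial(X+E)\oplus_pP)+F)=\mathrm{rec}\,X.(\tau.(\partial(X+E)\oplus_pP)+\tau.P+F)$ |
| R4 | $\mathrm{rec}\,X.(X+E)=\mathrm{rec}\,X.E$ |
| R5 | $\mathrm{rec}\,X.(\tau.X+E)=\mathrm{rec}\,X.\tau.E$ |
| R6 | $\mathrm{rec}\,X.(\tau.\bigoplus_ip_i(X+E_i)+F)=\mathrm{rec}\,X.(\tau.X+\sum_iE_i+F)$ |

Let $\vdash_{\mathsf b}$ denote derivability from these axioms by the congruence rules. For every other $x$, the system $\vdash_x$ has one more law.

| $x$ | Name | Law |
|---|---|---|
| $1$ | Sim | $\tau.E=E$ |
| $\mathsf c$ | Cpl | $\tau.(\tau.E+F)=\tau.E+F$ |
| $\mathsf r$ | Rdy | $\alpha.(\partial E\oplus_pP)\le\alpha.(\partial(E+F)\oplus_pP)$ if $I(F)\subseteq I(E)$ |
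| $n+1$ | Nst | $\alpha.(\partial E\oplus_pP)\le\alpha.(\partial(E+F)\oplus_pP)$ if $\vdash_n\tau.E=\tau.(E+F)$ |

A rule is to be expected in the nested case, since strong nested similarity has no finite equational basis even on finite trees [2].

In Cpl, the inner prefix must lead to a single state. To see this, take $s=\tau.(\partial(a.0)\oplus_{1/2}\partial(b.0))$. If $\tau.s+c.0\approx_{\mathsf c}s+c.0$, then the step to $s$ can only be matched by idling, so $s\preceq_{\mathsf c}s+c.0$. The return clause now fails, because $s$ simulates none of $s+c.0$, $a.0$ and $b.0$.

## 4 Soundness

**Lemma 4.** Let $G$ and $H$ be identical, or let $G=\mathrm{rec}\,X.E$ and $H=\mathrm{rec}\,X.F$ with $E\simeq_xF$. Then $K\preceq_xL$ implies $K[G]\preceq_xL[H]$.

*Proof.* After renaming, $X$ is not free in $G$ or $H$. Relate $s$ to $t$ by $\mathcal R$ if, for some $K\preceq_xL$, they have the same transitions as $K[G]$ and $L[H]$ respectively, or as $K[H]$ and $L[G]$. By symmetry it suffices to treat pairs of the first kind.

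Suppose a transition of $s$ stems from $K\xrightarrow{\ell}\mu$ with $\ell\neq X$. By (S1), the scheduler with which $L$ matches it can be run from $t$, and it gives a match up to $\mathcal R$.

Otherwise $K$ has the exit $X$, and the transition is one of $G$. Since $L$ matches this exit, $L$ moves silently to states $L'$ that all have it. It suffices to find a match from each $L'[H]$.

- If $G$ and $H$ are identical, $L'[H]$ has the very same transition.
- Otherwise the transition stems from some $E\xrightarrow{\ell}\mu$, by (S2). From $E+L'\preceq_xF+L'$ we get $F+L'\stackrel{\hat\ell}{\Rightarrow}\nu\succeq_x\mu$. This scheduler can be run from $L'[H]$, which has the same transitions as $(F+L')[H]$.

So $\mathcal R$ is a simulation, and it remains to check the side conditions. For $\mathsf b$, the relation is symmetric. For $\mathsf c$, run the scheduler for $L\Rightarrow\nu\preceq_{\mathsf c}\delta_K$ from $t$. For $n+1$, use the lemma for $n$. For $\mathsf r$, the set $I(K[G])$ is $I(K)\setminus\{X\}$, enlarged by $I(G)$ if $X\in I(K)$. Moreover $I(G)=I(H)$ by Lemma 3(2), because $\mathcal R$ relates $G$ and $H$ in both directions. ∎

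**Corollary 5.** Each $\simeq_x$ is a congruence and is closed under substitution.

*Proof.* Sums are immediate, and prefixes follow from Lemma 3(5). For the rest, fix $U$ and rename $X$ so that it is not free in $U$. Lemma 4 with $K=L=X+U$ handles recursion. Applied to $E+U$ and $F+U$, it handles substitution. ∎

The main theorem of [10] states that $\vdash_{\mathsf b}E=F$ holds exactly when all closed instances of $E$ and $F$ satisfy the hypothesis of Lemma 3(5) for $x=\mathsf b$. We use it in the following form.

**Proposition 6.** $\vdash_{\mathsf b}E=F$ if and only if $E\simeq_{\mathsf b}F$.

*Proof.* Let $\vdash_{\mathsf b}E=F$. In $E+U$ and $F+U$, substitute $a_X.0$ for each free variable $X$, with distinct fresh actions $a_X$. The instances are weakly bisimilar by [10], and the substitution only renames labels.

Conversely, let $E\simeq_{\mathsf b}F$. By Corollary 5 we may pass to closed instances. Take $U=a.0$ with $a$ fresh. No successor of $E$ is bisimilar to $F+U$, so a scheduler that matches a transition of $E$ from $F+U$ never stops at once. It is therefore a match from $F$, as Lemma 3(5) requires. The other direction is symmetric. ∎

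**Lemma 7 (Soundness of R2).** Let $x\ne\mathsf b$. If $X$ is guarded in $E$ and $G\simeq_xE[G]$, then $G\simeq_x\mathrm{rec}\,X.E$.

*Proof.* See Appendix A. ∎

**Theorem 8 (Soundness).** If $\vdash_xE=F$, then $E\simeq_xF$.

*Proof.* By the preceding results, only the new laws remain. In each case we add a summand $U$ to both sides and apply Lemma 3(4).

For Sim, the only transition that needs attention is $\tau.E+U\xrightarrow{\tau}\delta_E$. It is matched by idling, since $E\preceq_1E+U$.

For Cpl, the same argument needs $s\preceq_{\mathsf c}s+U$, where $s=\tau.E+F$. The identity, extended by $(s,s+U)$ and $(E,s)$, is a $\mathsf c$-simulation: both return clauses are met by moving to $E$.

For Rdy and Nst we need $E\preceq_xE+F$. The identity extended by this pair is a simulation. The premise of the law supplies the side condition, using soundness for $n$ in the case of Nst. ∎

## 5 Completeness

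Proposition 6, Lemma 3(5) and T1 give four facts that hold in every $\vdash_x$.

- **(D1)** An expression equals the sum of its exits and of the terms $\alpha.\mu$ for its action transitions.
- **(D2)** $F\stackrel{\alpha}{\Rightarrow}\nu$ implies $\alpha.\nu\le F$, and $F\stackrel{V}{\Rightarrow}\delta_0$ implies $V\le F$ for a variable $V$.
- **(D3)** $E\approx_{\mathsf b}F$ implies $\tau.E=\tau.F$.
- **(D4)** If $\tau.E=\tau.F$, then $E$ may be replaced by $F$ as a component of the distribution behind any prefix.

### 5.1 Equation systems

Let $\mathcal A$ be a finite automaton with action transitions and exits. A family $(E_i)$, indexed by its states, *solves* $\mathcal A$ if for every state $i$

$$E_i=\sum_{i\xrightarrow{\alpha}\mu}\alpha.\Big(\bigoplus_j\mu(j)\,E_j\Big)+\sum_{V\text{ exit of }i}V .$$

We call $\mathcal A$ *guarded* if it has no *cycle* $i\stackrel{\tau}{\Rightarrow}\delta_i$. We use three results from [10, Sections 5.1, 5.3 and 5.6], which generalise those of [17, 18].

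- **(E1)** A guarded automaton has a *canonical solution* in $\vdash_{\mathsf b}$, in which each $E_i$ is strongly bisimilar to the state $i$.
- **(E2)** Any two solutions of a guarded automaton are equal componentwise.
- **(E3)** Every expression is $\vdash_{\mathsf b}$-equal to a component of the canonical solution of some guarded automaton.

The proof of (E2) uses only R1, R2 and the congruence rules. It therefore applies to each $\vdash_x$, and by Section 4 also to each $\simeq_x$.

We identify states with their canonical expressions. By (E3) and disjoint union, it suffices to prove completeness for pairs of states of one guarded automaton. The nested semantics are treated by induction on $n$, so for $x=n+1$ we assume completeness at all lower levels.

### 5.2 Absorption

Call a state $s$ *transient* if $s\stackrel{\tau}{\Rightarrow}\delta_m$ for some state $m$. Then $s=\tau.m+s$ by (D2), so Cpl gives $\vdash_{\mathsf c}s=\tau.s$.

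**Lemma 9 (Absorption).** Let $x\ne\mathsf b$, let $\mathcal A$ be guarded, and let $\mathcal G\subseteq{\preceq_x}$ be a simulation on its states. If $x=\mathsf c$, assume for every $(s,t)\in\mathcal G$ that $s=t$ or $s$ is transient. Then $\mu\mathrel{\mathcal G}\nu$ implies $\vdash_x\alpha.\mu\le\alpha.\nu$.

*Proof.* For each $(s,t)\in\mathcal G$ with $s\ne t$, add a new state $\langle s,t\rangle$ to $\mathcal A$. Let $\langle t,t\rangle$ stand for the old state $t$. For each action transition $s\xrightarrow{\beta}\eta$, fix a match $t\stackrel{\hat\beta}{\Rightarrow}\eta'$ and a coupling $\omega$ of $\eta$ and $\eta'$ on $\mathcal G$. We read $\omega$ as a distribution over the states $\langle s',t'\rangle$. Consider three groups of transitions for a new state $\langle s,t\rangle$:

1. the transitions $\langle s,t\rangle\xrightarrow{\beta}\omega$, and the exits of $s$;
2. all transitions of $t$;
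3. all transitions of $s$.

Let $\mathcal U$ be the automaton with groups 1 and 2, and $\mathcal U^+$ the one with all three.

Both automata are guarded. No old state leads to a new one, so a cycle through a new state uses group 1 only. Its projection to first components would be a cycle of $\mathcal A$.

Let $B$ and $C$ be the canonical solutions of $\mathcal U$ and $\mathcal U^+$, taken to be unchanged on old states. Relating each $\langle s,t\rangle$ to $t$, together with the identity, gives a weak bisimulation on $\mathcal U$. Hence, by (D3) and (D1),

$$\vdash_{\mathsf b}\tau.B_{st}=\tau.t\qquad\text{and}\qquad\vdash_{\mathsf b}s\le C_{st}.$$

We claim that for all $(s,t)\in\mathcal G$ and all $\beta$, $p$ and $P$,

$$\vdash_x\beta.(\partial s\oplus_pP)\le\beta.(\partial C_{st}\oplus_pP).\tag{1}$$

Assume (1) for the moment. Applying it to one component of $\omega$ at a time, with the help of P1–P3, gives $\beta.\eta\le\beta.\omega(C)$. So the summands of group 3 are redundant, and $C$ solves $\mathcal U$. By (E2) we get $C_{st}=B_{st}$, and thus

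$$\vdash_x\tau.C_{st}=\tau.t.\tag{2}$$

By (D4) we may now replace $C_{st}$ by $t$ in (1). Applying the result to each component of a coupling of $\mu$ and $\nu$ proves the lemma.

It remains to show (1), which is trivial for $s=t$.

*Cases $x=1$ and $x=\mathsf c$.* We have $s=\tau.s$, by Sim or because $s$ is transient. Hence $C_{st}=\tau.s+C_{st}$, and (1) follows from (D2).

*Case $x=\mathsf r$.* The relation $\mathcal G$ also meets the hypothesis for $x=1$, with the same two automata. So (2) holds in $\vdash_1$. Soundness and Lemma 3(2) give $I(C_{st})=I(t)=I(s)$. Now Rdy applies, with $E=s$ and $F=C_{st}$.

*Case $x=n+1$.* In the same way, (2) holds in $\vdash_n$ by induction. Since $s\approx_nt$, completeness for $n$ gives $\vdash_n\tau.s=\tau.t=\tau.C_{st}=\tau.(s+C_{st})$. Now Nst applies. ∎

### 5.3 Similarity, ready similarity and nested similarity

**Proposition 10.** Let $x\notin\{\mathsf b,\mathsf c\}$, and let $e\simeq_xf$ be states of a guarded automaton. Then $\vdash_xe=f$.

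*Proof.* We apply Lemma 9 with $\mathcal G={\preceq_x}$. For $x=1$ it gives $\tau.e\le\tau.f\le\tau.e$, and Sim finishes the proof.

In the other cases, related states have the same set $I$. Take a fresh variable $Y$. No successor of $e$ is related to $f+Y$, so a scheduler that matches $e\xrightarrow{\ell}\mu$ from $f+Y$ never stops at once. Hence $f\stackrel{\ell}{\Rightarrow}\nu\succeq_x\mu$. By Lemma 9 and (D2), every summand of $e$ is $\le f$. So $e\le f$, and symmetrically $f\le e$. ∎

### 5.4 Coupled similarity

In this subsection we omit the index $\mathsf c$. A *target* is a state in the support of some action transition. A target is *minimal* if it is equivalent to every target below it. An automaton is *reduced* if distinct minimal targets are never equivalent. In that case the only target below a minimal target $m$ is $m$ itself.

**Lemma 11.** Let $\mathcal A$ be guarded and reduced, and let $T$ consist of its targets and its transient states.

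1. If $s,t\in T$, $s\preceq t$ and $s$ is transient, then $\vdash\tau.s\le\tau.t$.
2. If $\mu\preceq\nu$ are distributions on $T$ and $F\stackrel{\alpha}{\Rightarrow}\nu$, then $\vdash\alpha.\mu\le F$.

*Proof.* Let $s\preceq t$ in $T$, with $s$ not transient. We first show that $t\Rightarrow\delta_s$.

The state $s$ is a target, so there is a minimal target $m\preceq s$. The return clause gives $s\Rightarrow\delta_m$. As $s$ is not transient, $s=m$, so $s$ is minimal.

The return clause also gives $t\Rightarrow\rho\preceq\delta_s$, and the only possible target in the support of $\rho$ is $s$. Suppose the support contains a state that is not a target. That state must be $t$, so $t\preceq s$, and $t\stackrel{\tau}{\Rightarrow}\delta_{m'}$ for some target $m'$. The identity extended by $(m',t)$ is a $\mathsf c$-simulation. Hence $m'\preceq t\preceq s$, and $m'=s$. In either case $t\Rightarrow\delta_s$.

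Let $\mathcal G$ consist of the pairs $s\preceq t$ in $T$ such that $s=t$ or $s$ is transient. Given a coupling for $\mu\preceq\nu$, we can silently move from $t$ to $s$ the mass of each pair $(s,t)$ outside $\mathcal G$. This yields $\nu\Rightarrow\nu'$ with $\mu\mathrel{\mathcal G}\nu'$. Since $T$ is closed under transitions, $\mathcal G$ is therefore a simulation. Both claims now follow from Lemma 9 and (D2). ∎

**Proposition 12.** In every guarded automaton $\mathcal A$:

- **(I)** $e\simeq f$ implies $\vdash e=f$, for all states $e$ and $f$;
- **(II)** $u\approx m$ implies $\vdash\tau.u=\tau.m$, for every state $u$ and every minimal target $m$.

*Proof.* We use induction on the number of targets.

*Claim (I) for reduced $\mathcal A$.* Take a fresh variable $Y$, and match the transitions of $e$ from $f+Y$ and those of $f$ from $e+Y$. If no matching scheduler ever stops at once, Lemma 11(2) and (D2) give $e\le f\le e$.

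Otherwise some target lies below $e+Y\approx f+Y$, and hence so does a minimal target $m$. Neither $e+Y$ nor $f+Y$ lies below $m$, because of the exit $Y$. The return clause therefore gives $e\stackrel{\tau}{\Rightarrow}\delta_m$ and $f\stackrel{\tau}{\Rightarrow}\delta_m$. Both states are transient, and Lemma 11(1) yields $e=\tau.e=\tau.f=f$.

*Claim (II) for reduced $\mathcal A$.* We may assume $u\ne m$, so $u$ is not a target. Write each $\tau$-transition of $m$ as leading to $p\delta_m+(1-p)\mu$ with $\mu(m)=0$. Guardedness gives $p<1$. Add a new state $v$ that has $\tau$-transitions to these distributions $\mu$, together with the visible transitions of $m$. Then $v\approx_{\mathsf b}m$: the state $v$ matches by partial idling, and $m$ matches by repeating its transition. In particular $\vdash\tau.v=\tau.m$ and $u\approx v$.

When $u$ matches a $\tau$-transition $v\xrightarrow{\tau}\mu$, it never stops at once. Otherwise some target in the support of $\mu$ would lie below $u\approx m$, and so would be $m$. By Lemma 11(2) and (D2), $\vdash v\le u$.

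In the other direction, the visible summands of $u$ are $\le v$ by the same two facts. Suppose $v$ matches the $i$-th $\tau$-transition of $u$ by a scheduler that stops at once with probability $p_i$. The mass coupled with $v$ must lie on $m$. So this transition leads to $p_i\delta_m+(1-p_i)\mu_i$, and if $p_i<1$ then $v\stackrel{\tau}{\Rightarrow}\nu_i\succeq\mu_i$. Lemma 11(2) gives $\vdash\tau.\mu_i\le v$ for these $i$.

Put $w=v+\sum_{p_i<1}\tau.\mu_i$. Then $\vdash w=v$, and by (D4)

$$\vdash\ u=v+u=w+\sum_i\tau.\big(p_i\delta_w+(1-p_i)\mu_i\big).$$

The last expression is weakly bisimilar to $w$. Hence $\vdash\tau.u=\tau.w=\tau.m$.

*Merging.* Suppose $\mathcal A$ has distinct minimal targets $m_1\approx m_2$. Form $\mathcal A'$ by redirecting to $m_2$ all probability mass that enters $m_1$. The state $m_1$ is kept, but it is no longer a target.

We may assume that $\mathcal A'$ is guarded, after exchanging $m_1$ and $m_2$ if necessary. Indeed, a cycle of $\mathcal A'$ must use redirected mass, so it visits $m_2$ with positive probability. By repeating the cycle, we can return from $m_2$ to $m_2$ almost surely. Stopping at the first return and reading the run in $\mathcal A$ gives $m_2\stackrel{\tau}{\Rightarrow}\nu_2$, with $\nu_2$ supported on $\{m_1,m_2\}$. If the opposite redirection also created a cycle, we would likewise get $m_1\stackrel{\tau}{\Rightarrow}\nu_1$ with $\nu_1$ supported on $\{m_1,m_2\}$. These two weak transitions define a Markov chain on two states. A recurrent state of this chain would give a cycle of $\mathcal A$.

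Let $(i')$ be the canonical solution of $\mathcal A'$. Since $m_1\approx m_2$, the states $(i)$ of $\mathcal A$ solve $\mathcal A'$ up to $\simeq$. By (E2) for $\simeq$, we have $i\simeq i'$ for every $i$. In particular, every minimal target other than $m_1$ remains a minimal target, and $m_1'\approx m_2'$.

The automaton $\mathcal A'$ has fewer targets, so (I) and (II) hold in it. By (II), $\vdash\tau.m_1'=\tau.m_2'$. By (D4) we can undo the redirection, so $(i')$ provably solves $\mathcal A$. Now (E2) gives $\vdash i=i'$ for every $i$. Both claims therefore transfer from $\mathcal A'$ to $\mathcal A$, where for (II) with $m=m_1$ we pass through $m_2$. ∎

### 5.5 Assembling all parts

**Theorem 13 (Completeness).** Let $x\in\{\mathsf c,\mathsf r,1,2,3,\dots\}$. For all expressions $E$ and $F$, possibly open and unguarded, $E\simeq_xF$ if and only if $\vdash_xE=F$.

*Proof.* Soundness is Theorem 8. For the converse, (E3) makes $E$ and $F$ provably equal to states $e$ and $f$ of one guarded automaton. By soundness $e\simeq_xf$, so Proposition 10 or Proposition 12 applies. ∎

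## 6 Semantics without an axiomatisation

We turn to semantics whose observations span whole words. In this section all expressions are closed and all probabilities are rational.

A *contrasimulation* [12] is a relation $\mathcal R$ such that $s\mathrel{\mathcal R}t$ and $s\stackrel{\sigma}{\Rightarrow}\mu$ imply $t\stackrel{\sigma}{\Rightarrow}\nu$ with $\nu\mathrel{\mathcal R}\mu$. We write $s\approx_{\mathrm{cs}}t$ if some contrasimulation contains both $(s,t)$ and $(t,s)$.

Let $\Pr_s(\sigma,D)$ be the supremum, over all schedulers started in $s$, of the probability of stopping in the set $D$ after exactly the visible word $\sigma$. Let $\mathrm{tr}_s(\sigma)$ be this value when $D$ is the set of all states. We use the following relations.

- **Nested traces.** The relation $\equiv_0$ is universal, and $s\equiv_{n+1}t$ if $\Pr_s(\sigma,D)=\Pr_t(\sigma,D)$ for all $\sigma$ and all unions $D$ of $\equiv_n$-classes. Thus $\equiv_1$ is trace equivalence, and $\equiv_2$ is possible futures equivalence.
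- **Impossible futures** [25]. We have $s\equiv_{\mathrm{if}}t$ if the same equality holds for all sets $D=\{u\mid\mathrm{tr}_u\le g\}$, where $g$ maps words to $[0,1]$.
- **Ready traces.** The *record* of a run lists its labels and, for each visited state $u$, the labels enabled in $u$ and the set $I(u)$. We have $s\equiv_{\mathrm{rt}}t$ if the schedulers of $s$ and those of $t$ induce the same set of distributions on records.

Decorated trace semantics can be lifted to probabilities in several ways [3, 23]. With randomised schedulers, comparing either the distributions or the maximal probabilities of decorated traces gives a relation between $\equiv_{\mathrm{rt}}$ and $\equiv_1$, provided that the plain trace is observable. The next theorem covers all of these choices at once.

**Theorem 14.** No relation $\sim$ with

$${\approx_{\mathrm{cs}}}\cap{\equiv_{\mathrm{if}}}\cap{\equiv_{\mathrm{rt}}}\ \subseteq\ {\sim}\ \subseteq\ {\approx_{\mathrm{cs}}}\cup{\equiv_1}$$

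is recursively enumerable. Neither is $\equiv_n$, for any $n\ge1$.

*Proof.* Consider a probabilistic finite automaton with alphabet $\Sigma$, rational stochastic matrices $M_a$, initial state $q_0$ and a set of accepting states. Let $\mathrm{val}(w)$ be the probability that it accepts $w$. It is undecidable whether $\mathrm{val}(w)>\frac12$ for some $w$ [22, 13]. Call the automaton *positive* if $\mathrm{val}(w)\ge\frac12$ for all $w$. By complementing the accepting set, positivity is undecidable. Its failure is semi-decidable, so positivity is not recursively enumerable.

Take fresh actions $c$ and $d$, and put $A=c.0$. Using (E1), compute expressions with

$$\begin{aligned}
S&=\sum_{a\in\Sigma}a.S+\tau.0+d.(\partial A\oplus_{1/2}\partial0),\\
T_q&=\sum_{a\in\Sigma}a.\Big(\bigoplus_{q'}M_a(q,q')\,T_{q'}\Big)+\tau.0+d.0\quad[{}+d.A\text{ if $q$ is accepting}].
\end{aligned}$$

Let $E=S+T_{q_0}$ and $F=T_{q_0}$. We show that $E\sim F$ exactly when the automaton is positive.

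*The positive case.* Clearly $E$ can imitate every scheduler of $F$. To imitate a scheduler of $E$, the process $F$ keeps a private copy of its run. If the first transition is one of $T_{q_0}$, then $F$ follows the copy exactly.

Otherwise $F$ repeats the copy's decisions to perform a letter, to perform $\tau$ or to stop, ignoring its own state. After the word $w$, its state is therefore distributed as the state of the finite automaton after $w$. When the copy performs $d$, and $F$ is in an accepting state, $F$ takes $d.A$ with probability $1/(2\,\mathrm{val}(w))$. In all other cases it takes $d.0$. So $F$ reaches $A$ with probability exactly $\frac12$, and from then on the two runs can be taken to coincide.

The states $E$, $S$ and $T_q$ all have the same enabled labels and the same set $I$. Hence $E\equiv_{\mathrm{rt}}F$.

Now modify both imitations. Whenever the copy stops in $E$, $F$ or $S$, the imitator first takes its $\tau$-transition to $0$. The two final states are then equal, or the imitator's is $0$. Since $\mathrm{tr}_0\le\mathrm{tr}_u$ for every $u$, we get $E\equiv_{\mathrm{if}}F$. The same modification shows that the identity, extended by

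$$(E,F),\quad(F,E),\quad(0,E),\quad(0,F),\quad(0,S),$$

is a contrasimulation. For the last three pairs, the match is the step to $0$. Hence $E\approx_{\mathrm{cs}}F$.

*The negative case.* Let $\mathrm{val}(w)<\frac12$. Then $\mathrm{tr}_E(wdc)\ge\frac12>\mathrm{val}(w)=\mathrm{tr}_F(wdc)$, so $E\not\equiv_1F$.

Moreover $E\stackrel{wd}{\Rightarrow}\frac12\delta_A+\frac12\delta_0$, whereas every $F\stackrel{wd}{\Rightarrow}\nu$ has $\nu(A)<\frac12$. A contrasimulation containing $(E,F)$ would therefore contain $(0,A)$. By the empty word it would also contain $(A,0)$, which is impossible because $0$ cannot perform $c$. This proves the first statement.

*Nested traces.* Put $E_1=E$, $F_1=F$, and

$$E_{n+1}=d.E_n+d.F_n,\qquad F_{n+1}=d.E_n .$$

Each $E_n$ has all transitions of $F_n$. So $E_{n+1}$ and $F_{n+1}$ can imitate each other with equal traces, and with final states that are equal or form one of the pairs $\{E_{n+1},F_{n+1}\}$ and $\{E_n,F_n\}$. In the positive case, induction on $n$ and then on $k$ gives $E_n\equiv_kF_n$ for all $k\le n$.

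In the negative case, suppose inductively that $E_n\not\equiv_nF_n$. After the word $d$, the process $E_{n+1}$ can stop in the $\equiv_n$-class of $F_n$. The process $F_{n+1}$ can only stop in $E_n$ or, for $n=1$, in $0$, and neither belongs to that class. Hence $E_{n+1}\not\equiv_{n+1}F_{n+1}$. ∎

The imitations are unaffected if the same summand is added to both processes. So the theorem also holds when each relation is required to persist under all contexts $\cdot+U$, as in Definition 2.

## 7 Conclusion and further work

Below weak bisimilarity, the expectation of [10] holds for similarity, ready similarity, nested similarity and coupled similarity. Each needs one more law, and none needs a new principle for recursion. It fails for contrasimilarity and for the linear time semantics, because an observation that spans a whole word can evaluate a probabilistic finite automaton.

We have not treated semantics that are sensitive to divergence, or those finer than weak bisimilarity. For branching bisimilarity, the recursion-free case is axiomatised in [14]. Parallel composition is also outside the scope of this paper.

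## A Soundness of R2

Let $X$ be guarded in $E$, let $G\simeq_xE[G]$, and put $H=\mathrm{rec}\,X.E$. After renaming, $X$ is not free in $G$. By guardedness, $E$ itself does not have the exit $X$. The following restart argument adapts the idea of [10, Appendix A] to preorders.

**Lemma 15.**

1. If $K[G]\stackrel{\sigma}{\Rightarrow}\mu$, there is a distribution $\rho$ with $K[H]\stackrel{\sigma}{\Rightarrow}\rho[H]$ and $\mu\preceq_x\rho[G]$.
2. If $x=\mathsf c$ and $K[G]\Rightarrow\mu\preceq_{\mathsf c}\delta_s$, there is a distribution $\rho$ with $K[H]\Rightarrow\rho[H]$ and $\rho[G]\preceq_{\mathsf c}\delta_s$.

*Proof.* (1) Call the given scheduler the *plan*, and fix a fresh variable $Y$. As long as the plan takes a transition of its current state $L[G]$ that stems from $L$, we take the corresponding transition of $L[H]$. When the plan stops, so do we.

Otherwise $L$ has the exit $X$, and the plan is about to take a transition of $G$. Conditioned on the history and on this event, the rest of the plan takes at least one step. It therefore witnesses $G+Y\stackrel{\sigma'}{\Rightarrow}\mu'$, where $\sigma'$ is the remaining word and $Y$ does not occur in $\mu'$. By Lemma 1,

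$$E[G]+Y\stackrel{\sigma'}{\Rightarrow}\nu'\qquad\text{with}\qquad\mu'\preceq_x\nu'.$$

We *restart* with this scheduler as the new plan. Its first transition, if there is one, stems from $E$. By (S1) and (S2), $L[H]$ has the corresponding transition.

If the new plan stops at once, we stop in $L[H]$ and count $L[G]$ as the planned outcome. With this convention the new planned outcome still lies above $\mu'$. To see this, substitute $L[G]$ for $Y$ using Lemma 4, and note that

$$E[G]+L[G]\approx_xG+L[G]\approx_xL[G].$$

After a restart, cut off the plan as soon as it stops, is about to perform a visible label, or calls for another restart. This gives a weak transition $E\Rightarrow\pi$. Restarts occur only in states with the exit $X$. So by (G), with probability at least $p$ we stop or perform a visible label before the next restart. As $\sigma$ is finite, there are almost surely finitely many restarts. We thus stop almost surely after the word $\sigma$, in some state $L[H]$. Let $\rho$ be the distribution of $L$.

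Let $\mu_k$ be the distribution of the planned outcome when at most $k$ restarts are made and the last plan is then followed to its end. Then $\mu=\mu_0\preceq_x\mu_1\preceq_x\cdots$ and $\mu_k\to\rho[G]$. Only finitely many states are involved, so $\mu\preceq_x\rho[G]$.

(2) Use the same construction, with $Y$ not free in $s$. At each restart, $\mu'$ is supported below $s$. By the return clause we can prolong the new plan so that $\nu'$ is also supported below $s$. This plan never stops at once, since $E[G]+Y\not\preceq_{\mathsf c}s$. All planned outcomes thus lie below $s$, and termination follows as before. ∎

*Proof of Lemma 7.* Define

$$\mathcal R_1=\{(s,K[H])\mid s\preceq_xK[G]\},\qquad\mathcal R_2=\{(K[H],t)\mid K[G]\preceq_xt\}.$$

By Lemma 15(1), $\mathcal R_1$ is a simulation.

For $\mathcal R_2$, consider a transition $K[H]\xrightarrow{\ell}\mu[H]$. If it stems from $K$, then $K[G]\xrightarrow{\ell}\mu[G]$. Otherwise $K$ has the exit $X$ and $E\xrightarrow{\ell}\mu$. In that case $E[G]+K[G]\xrightarrow{\ell}\mu[G]$, and $E[G]+K[G]\approx_xG+K[G]\approx_xK[G]$. Either way $t\stackrel{\hat\ell}{\Rightarrow}\nu\succeq_x\mu[G]$, so $\mathcal R_2$ is a simulation.

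For $x=1$, this shows $K[G]\approx_1K[H]$ for all $K$. For $x=\mathsf r$ and $x=n+1$, the side condition on $\mathcal R_1\cup\mathcal R_2$ follows from this conclusion for $1$ and for $n$, respectively.

For $x=\mathsf c$, Lemma 15(2) gives the return clause for pairs in $\mathcal R_1$. For $(K[H],t)\in\mathcal R_2$ we have $t\Rightarrow\nu\preceq_{\mathsf c}\delta_{K[G]}$, and hence $\nu\mathrel{\mathcal R_1}\delta_{K[H]}$.

So $K[G]\approx_xK[H]$ in every case. Taking $K=X+U$, with $X$ renamed so that it is not free in $U$, gives $G\simeq_xH$. ∎

## References

The nonprobabilistic versions of the ready, nested and coupled simulations in Definition 2 are from [6, 16], [15] and [19, 12], respectively.

1. L. Aceto, D. de Frutos-Escrig, C. Gregorio-Rodríguez, A. Ingólfsdóttir. Axiomatizing weak simulation semantics over BCCSP. *Theoretical Computer Science*, 2014.
2. L. Aceto, W. Fokkink, R. van Glabbeek, A. Ingólfsdóttir. Nested semantics over finite trees are equationally hard. *Information and Computation*, 2004.
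3. M. Bernardo, R. De Nicola, M. Loreti. Relating strong behavioral equivalences for processes with nondeterminism and probabilities. *Theoretical Computer Science*, 2014.
4. B. Bisping, U. Nestmann. Computing coupled similarity. *TACAS*, 2019.
5. B. Bisping, L. Montanari. A game characterization for contrasimilarity. *EXPRESS/SOS*, 2021.
6. B. Bloom, S. Istrail, A. Meyer. Bisimulation can't be traced. *Journal of the ACM*, 1995.
7. Y. Deng, R. van Glabbeek, M. Hennessy, C. Morgan. Characterising testing preorders for finite probabilistic processes. *Logical Methods in Computer Science*, 2008.
8. D. de Frutos-Escrig, C. Gregorio-Rodríguez. Universal coinductive characterisations of process semantics. *IFIP TCS*, 2008.
9. N. Fijalkow, S. Kiefer, M. Shirmohammadi. Trace refinement in labelled Markov decision processes. *FoSSaCS*, 2016.
10. N. Fischer, R. van Glabbeek. Axiomatising infinitary probabilistic weak bisimilarity of finite-state behaviours. *Journal of Logical and Algebraic Methods in Programming*, 2019. arXiv:1810.07488.
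11. U. Frendrup, J. N. Jensen. A complete axiomatization of simulation for regular CCS expressions. BRICS report, 2001.
12. R. van Glabbeek. The linear time – branching time spectrum II. *CONCUR*, 1993.
13. H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. *ICALP*, 2010.
14. R. van Glabbeek, J. F. Groote, E. de Vink. A complete axiomatization of branching bisimilarity for a simple process language with probabilistic choice, 2019. arXiv:2502.05631.
15. J. F. Groote, F. Vaandrager. Structured operational semantics and bisimulation as a congruence. *Information and Computation*, 1992.
16. K. Larsen, A. Skou. Bisimulation through probabilistic testing. *Information and Computation*, 1991.
17. R. Milner. A complete inference system for a class of regular behaviours. *Journal of Computer and System Sciences*, 1984.
18. R. Milner. A complete axiomatisation for observational congruence of finite-state behaviours. *Information and Computation*, 1989.
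19. J. Parrow, P. Sjödin. Multiway synchronization verified with coupled simulation. *CONCUR*, 1992.
20. A. Parma, R. Segala. Axiomatization of trace semantics for stochastic nondeterministic processes. *QEST*, 2004.
21. J. Parrow, P. Sjödin. The complete axiomatization of cs-congruence. *STACS*, 1994.
22. A. Paz. *Introduction to Probabilistic Automata*. Academic Press, 1971.
23. R. Segala. *Modeling and Verification of Randomized Distributed Real-Time Systems*. PhD thesis, MIT, 1995.
24. R. Segala, N. Lynch. Probabilistic simulations for probabilistic processes. *Nordic Journal of Computing*, 1995.
25. M. Voorhoeve, S. Mauw. Impossible futures and determinism. *Information Processing Letters*, 2001.
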